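\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Creation and stabilisation of ring dark solitons in a toroidal Bose-Einstein condensate at any repulsive nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an analytic time-dependent potential that creates any number of concentric ring dark solitons, at prescribed radii, in a toroidal condensate with any repulsive nonlinearity. It consists of reflectionless circular wells of width $1/\kappa$ and is independent of the nonlinearity. We prove that the infidelity is $O(\kappa^{-2})$, and that the target state has no unstable Bogoliubov mode for all but a vanishing fraction of the large values of $\kappa$. We also prove that thin attractive rings stabilise every stationary multi-ring state of the bare trap without changing its profile.
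\end{abstract}
\maketitle

A dark soliton in a Bose-Einstein condensate (BEC) is a density notch across which the phase jumps~\cite{Review}. In two dimensions the notch can close on itself and form a ring dark soliton (RDS)~\cite{Kivshar,Theocharis}. A ring that is long compared with the healing length is prone to the snake instability, which breaks it into a necklace of vortices and antivortices.

Planar solitons can be prepared by engineering the phase and the density~\cite{Burger,Carr01,Fritsch}. For rings, Toikka, K\"arki and Suominen~\cite{TKS} proposed a time-dependent double well, which in their simulations produces from one to four RDSs. It is robust for nonlinearities $C_{\mathrm{2D}}\lesssim50$, and when $C_{\mathrm{2D}}$ is raised to 400 the rings decay, revive, and end in turbulence. Moving RDSs and their break-up have since been observed after a quench of a box trap~\cite{Tamura}. Narrow annuli prolong the lifetime~\cite{TS14}, and repulsive barriers have been found numerically to stabilise one or a few rings in certain parameter ranges~\cite{Wang15,Wang21}. In one dimension, nodes can also be created by inverse engineering with a singular potential~\cite{Garaot}, and exact controllability has been proved on the circle~\cite{Nersesyan}. These controls are tailored to the states that they connect, and they do not address the stability of the outcome.

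In this paper, we remove the restrictions on both the nonlinearity and the number of rings, using one potential that first creates the RDSs and then holds them. As in Refs.~\cite{CarrClark,TKS}, a stationary state with $n$ RDSs means a real radial solution with $n$ nodal circles. The results are proved for the two-dimensional Gross-Pitaevskii equation. We know of no earlier proof that multiple RDSs can be created and held stable at an arbitrary nonlinearity.

The protocol builds on the idea of sweeping an attractive defect through the cloud~\cite{Karkuszewski}. The closest work is that of Hans, Stockhofe and Schmelcher~\cite{Hans}, whose one-dimensional simulations show that narrow defects nucleate and drag dark solitons, with possible instabilities during a long hold. We choose the defect to be the reflectionless P\"oschl-Teller well~\cite{PT}, whose zero-energy solution is a hyperbolic tangent. It is known in the linear theory that a narrow well with such a zero-energy resonance remains transparent~\cite{Golovaty}. Here the condensate passes through the well and merely changes sign.

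Let the condensate occupy the annulus $0<a<r<b$, with $\psi=0$ on the walls. In the units $\hbar=2m=1$ of Ref.~\cite{TKS},
\begin{equation}\label{gp}
\mathcal N[\psi]\equiv i\psi_t+\nabla^2\psi-(V+U)\psi-C|\psi|^2\psi=0,
\end{equation}
where $C\equiv C_{\mathrm{2D}}>0$ and $\|\psi\|=1$ in the $L^2$ norm. The bare trap $V$ is any smooth radial potential, for example a box, or a harmonic torus with the walls far out in its tails. We denote its positive ground state by $u_0(r)$ and the corresponding chemical potential by $\mu_0$. Throughout, $\kappa$ is large. The constants implied by $O(\cdot)$ and $\lesssim$ may depend on the fixed data, including $C$ and $n$, but not on $\kappa$ or on the mode considered.

Choose any radii $a<r_1<\dots<r_n<b$ and any duration $T>0$. Let $R_j(t)=r_j-s(t)$, where $s$ is smooth, $s(0)=r_n-a$, $s(T)=0$, and the speed $v=-\dot s$ is nonnegative. The protocol is
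\begin{equation}\label{U}
U(r,t)=-2\kappa^2{\sum_j}'\sech^2[\kappa(r-R_j(t))],
\end{equation}
where the prime keeps the terms with $R_j\ge a+\kappa^{-2/3}$. Each well is thus switched on next to the inner wall and carried outwards. We write
\begin{equation}
\Theta(r,t)={\prod_j}'\tanh[\kappa(r-R_j(t))].
\end{equation}
Our first result is the following. \emph{Let $u$ be any solution of Eq.~\eqref{gp} with $U=0$ that is smooth up to the walls for $0\le t\le T$. Then the solution with the potential~\eqref{U} and $\psi(0)=u(0)$ satisfies}
\begin{equation}\label{main1}
\|\psi-\Theta u\|\lesssim\kappa^{-1},\qquad \sup|\psi-\Theta u|\lesssim\kappa^{-1/2}
\end{equation}
\emph{for $0\le t\le T$. Here $V$ may also depend smoothly on time.}

For $u=u_0e^{-i\mu_0t}$, the second bound shows that the density on each circle $r=r_j$ ends up $O(\kappa^{-1})$, with a phase step $\pi+O(\kappa^{-1/2})$ across it. The potential~\eqref{U} contains neither $C$ nor $u$, and the sweep need not be slow. Since $u$ need not be radial, persistent currents and smooth symmetry-breaking excitations are allowed.

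To prove Eq.~\eqref{main1}, we first construct an approximate solution. Put $x_j=\kappa(r-R_j)$, $\tau_j=\tanh x_j$, $\sigma_j=\sech^2x_j$, and
\[
D=\frac{iv}{2}-\partial_r-\frac1{2r},\qquad G(x)=-\frac13\tanh x\,\ln\cosh x .
\]
For a single well we drop the index and let $\mathcal L=i\partial_t+\nabla^2+2\kappa^2\sigma$. We have $\tau_{xx}+2\sigma\tau=0$ and $G_{xx}+2\sigma G=-\tau\sigma$, while $G_x=O(1)$ and $G=O(\kappa)$. Hence, for any fixed smooth function $B$,
\begin{subequations}\label{ids}
\begin{align}
\mathcal N[\tau u]&=-2\kappa\sigma Du+C\tau\sigma|u|^2u,\\
\mathcal L[(1+\tau)B]&=2\kappa^2\sigma B-2\kappa\sigma DB+O(1),\\
\mathcal L[GB]&=-\kappa^2\tau\sigma B+O(\kappa).
\end{align}
\end{subequations}
Let $\eta_j=\eta(r-R_j)$, where $\eta$ is a fixed smooth cutoff equal to 1 near zero. Its support radius is less than half of every gap in the sequence $a,r_1,\dots,r_n,b$. Define
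\begin{align}\label{Psi}
\Psi=\Theta u+{\sum_j}'&(-1)^{n-j}\eta_j\bigg[\frac{G(x_j)}{\kappa^2}\,C|u|^2u\notag\\
&+\Big(1-\frac{\tau_j}{\tau_j|_{r=a}}\Big)\Big(\frac{Du}{\kappa}+\frac{D^2u}{\kappa^2}\Big)\bigg].
\end{align}
This function vanishes on both walls and differs from $\Theta u$ by $O(\kappa^{-1})$. The factor $\tau_j|_{r=a}$ can be replaced by $-1$ in $\mathcal N[\Psi]$ at a cost $O(e^{-\kappa^{1/3}})$. On the support of $\eta_j$, the other factors of $\Theta$ give $(-1)^{n-j}$ and the other wells vanish, up to exponentially small terms. The explicit terms in Eqs.~\eqref{ids} therefore cancel. It follows that $\mathcal N[\Psi]$ and its first two derivatives in the polar angle $\theta$ are uniformly $O(\kappa^{-1})$ between the switching times.

The exact solution exists in $H^2\cap H_0^1$ for as long as it stays bounded, by the standard local theory (cf.\ Ref.~\cite{BG}). Let $w=\psi-\Psi$ and $\|w\|_*=\|(1-\partial_\theta^2)w\|$, and consider the longest initial time interval on which $|w|\le1$. The linear propagator preserves $\|\cdot\|_*$, because $V+U$ is real and radial. The angular derivatives of $\Psi$ are bounded, and integration by parts gives $\int|w_\theta|^4d\theta\le9\sup|w|^2\int|w_{\theta\theta}|^2d\theta$. Thus
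\[
\big\||\psi|^2\psi-|\Psi|^2\Psi\big\|_*\lesssim\|w\|_* .
\]
When well $j$ is switched on, $\Psi$ jumps by $(\tau_j-1)\Theta u+O(\kappa^{-1})$, with $\Theta$ taken before the jump. Both $u$ and $u_{\theta\theta}$ are $O(r-a)$, and $1-\tau_j$ decays exponentially beyond $r-a=\kappa^{-2/3}$. The jump is therefore $O(\kappa^{-2/3})$ pointwise and $O(\kappa^{-1})$ in $\|\cdot\|_*$. There are $n$ jumps, so Duhamel's formula and Gr\"onwall's inequality give
\begin{equation}\label{L2}
\|w\|_*\lesssim\kappa^{-1}.
\end{equation}

To bound $\nabla w$ we use the energy in the frame of the wells. Let $\rho=|\psi|^2$, and let $\xi(r)$ be a fixed smooth cutoff that equals 1 on a neighbourhood of $[a,r_n]$ and vanishes near $b$. Set
\[
E=\!\int\!\Big[|\nabla\psi|^2+(V+U)\rho+\frac C2\rho^2\Big],\quad M=\!\int\!\xi\operatorname{Im}\bar\psi\psi_r .
\]
The momentum flux of Eq.~\eqref{gp} is $2\operatorname{Re}\partial_k\bar\psi\,\partial_l\psi+\frac12\delta_{kl}(C\rho^2-\nabla^2\rho)$, and $U_t=-vU_r$ between switchings. Therefore
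\begin{align}\label{EM}
\frac{d}{dt}(E-vM)={}&-v\oint_{r=a}|\psi_r|^2-\dot vM\notag\\
&-2v\int\big(\xi'|\psi_r|^2+\xi r^{-3}|\psi_\theta|^2\big)\notag\\
&+\int\rho\,[V_t+v\xi V_r-v(1-\xi)U_r]\notag\\
&+\frac v2\int\rho\,(\nabla^2-C\rho)(\xi'+\xi/r).
\end{align}
The wall term is nonpositive, since the wells move away from the inner wall. The last two lines are $O(1)$, since $(1-\xi)U_r$ is exponentially small.

The quantities $\Psi_r$, $\Psi_t$ and $(-\nabla^2+U)\Psi=i\Psi_t+O(1)$ are all $O(1+\kappa\sum'\sigma_j)$, and this bound has integral $O(1)$. With Eq.~\eqref{L2} we obtain $E=\|\nabla w\|^2+O(1)$ and $|M|\lesssim1+\|\nabla w\|$. Also, $\Psi_r$ is bounded on the support of $\xi'$. The right-hand side of Eq.~\eqref{EM} is thus at most a constant times $1+\|\nabla w\|^2$. Switching on a well lowers $E$ and leaves $M$ unchanged, so Gr\"onwall's inequality gives $\|\nabla w\|\lesssim1$.

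Finally, write $w=\sum_mw_m(r)e^{im\theta}$. From $\sup|w_m|^2\lesssim\|w_m\|\|w_m'\|$ and H\"older's inequality,
\[
\sup|w|\lesssim\Big(\|w\|_*\|w_r\|\sum_m\frac1{1+m^2}\Big)^{1/2}\lesssim\kappa^{-1/2}.
\]
Hence $|w|$ cannot reach 1, either continuously or at a jump. The estimates extend to $t=T$, which proves Eq.~\eqref{main1}.

From now on the wells are at rest at $R_j=r_j$. The state that the protocol creates from $u_0$ is almost stationary: \emph{Eq.~\eqref{gp} has a normalised solution $\phi(r)e^{-i\mu t}$, with $\phi$ real and with exactly $n$ nodal circles, such that}
\begin{equation}\label{stat}
\sup|\phi-\Theta u_0|+|\mu-\mu_0|\lesssim\kappa^{-1}.
\end{equation}
Together with Eq.~\eqref{main1}, this gives
\begin{equation}\label{fid}
1-|\langle\phi,\psi(T)\rangle|^2\lesssim\kappa^{-2}.
\end{equation}

We obtain $\phi$ by shooting. The function $y=\sqrt r\,\phi$ obeys
\[
-y''+Uy=F(y)\equiv\Big(\mu-V+\frac1{4r^2}-\frac{Cy^2}{r}\Big)y .
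\]
Start from $y(a)=0$ and $y'(a)=(-1)^n\beta$, with $(\beta,\mu)$ near the ground-state values. Let $Y$ be the solution for $U=0$ with $Y(a)=0$ and $Y'(a)=\beta$. Divide $[a,b]$ into $n$ fixed intervals, each with one $r_j$ in its interior. For well $j$ alone, $\tau_j$ and $\zeta_j=(r-r_j)\tau_j-\kappa^{-1}$ are zero-energy solutions with unit Wronskian. Put $\pm y=A\tau_j+B\zeta_j$ and $\pm y'=A\tau_j'+B\zeta_j'$, with the sign $(-1)^{n-j}$. Up to exponentially small terms,
\begin{equation}\label{AB}
A'=\zeta_jF(\pm y),\qquad B'=-\tau_jF(\pm y).
\end{equation}
In terms of $X=A+(r-r_j)B$ we have $\pm y=\tau_jX-B/\kappa$ and $\pm y'=\kappa\sigma_jX+\tau_jB$, and so
\[
X'=B+O(\kappa^{-1}),\qquad B'=-F(X)+O(\sigma_j+\kappa^{-1}).
\]
The errors have integral $O(\kappa^{-1})$. Gr\"onwall's inequality on successive intervals gives $(X,B)=(Y,Y')+O(\kappa^{-1})$, and hence $y=\Theta Y+O(\kappa^{-1})$.

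The continuous map $(\beta,\mu)\mapsto(y(b),2\pi\int y^2dr-1)$ is therefore within $O(\kappa^{-1})$ of the same map for $Y$. The latter vanishes at the ground state and has an invertible Jacobian there. Indeed, a null vector gives a variation $\delta Y\perp Y$ that vanishes on the walls and obeys $(H+2Cu_0^2)\delta Y=Y\delta\mu$. Here $H$ is the mean-field Hamiltonian minus $\mu_0$, and $H\ge0$ because $HY=0$ with $Y>0$. Pairing with $\delta Y$ shows that $\delta Y=0$ and then $\delta\mu=0$.

Brouwer's theorem now supplies a zero of the first map within $O(\kappa^{-1})$, which proves Eq.~\eqref{stat}. Zeros of $y$ can lie only within $O(\kappa^{-1})$ of a wall or within $O(\kappa^{-2})$ of some $r_j$. The formula for $y'$ shows that $y$ is strictly monotonic in these regions, so there are exactly $n$ interior zeros.

These rings have cores of width $1/\kappa$. Rings of the natural width can be made as well, if $V$ is allowed to vary in a way that depends on $C$. Let $\phi_{\rm f}$ be any stationary state of the bare trap with nodes $r_1,\dots,r_n$, taken positive near $b$. Approximate $|\phi_{\rm f}|$ uniformly by a smooth normalised $u_1>0$ that is proportional to $u_0$ near each wall. Let $\varrho=(1-h)u_0^2+hu_1^2$, where $h(t)$ is a smooth step from 0 to 1. The known fast-forward construction~\cite{FF} sets
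\begin{align*}
S_r&=-\frac1{2r\varrho}\int_a^r\varrho_t\,r'dr',\qquad S|_{r=a}=0,\\
V&=\mu_0-S_t-S_r^2+\frac{\nabla^2\sqrt\varrho}{\sqrt\varrho}-C\varrho,
\end{align*}
so that $u=\sqrt\varrho\,e^{iS-i\mu_0t}$ solves Eq.~\eqref{gp} with $U=0$. Both $u$ and $V$ are smooth, because $\varrho$ has no interior zeros and is proportional to $u_0^2$ near each wall. By Eq.~\eqref{main1}, adding the sweep~\eqref{U} produces $\Theta u_1$ up to a global phase and an error $O(\kappa^{-1/2})$. Since $\Theta|\phi_{\rm f}|=\phi_{\rm f}+O(\kappa^{-1})$, we reach $\phi_{\rm f}$ with any desired uniform accuracy.

We now turn to stability, and treat two cases together.

(A) The state is $\phi$ of Eq.~\eqref{stat}, held by the wells that created it. We set $\epsilon=\kappa^{-1/6}$.

(B) The state is any $\phi=\phi_{\rm f}$, held by the thin rings $U=-2\kappa\sum_j\delta(r-r_j)$. It remains an exact solution because it vanishes on them. We set $\epsilon=\kappa^{-2}$.

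Adding $r^{-1/2}(fe^{im\theta-i\omega t}+\bar ge^{-im\theta+i\bar\omega t})$ to $\phi$ and linearising gives the Bogoliubov equations
\begin{equation}\label{bdg}
(K-\omega)f=-Wg,\qquad(K+\omega)g=-Wf
\end{equation}
on $L^2(a,b)$, with Dirichlet conditions. Here $W=C\phi^2$, $K=L_m+W$, and
\[
L_m=-\partial_r^2+\frac{m^2-1/4}{r^2}+V+U+W-\mu .
\]
Our second result is the following. \emph{In both cases, every frequency $\omega$ of every angular sector $m$ is real for all $\kappa\in[\kappa_0,2\kappa_0]$ outside a set of relative length}
\begin{equation}\label{main2}
O(\kappa_0^{-1/6})\ \text{in case (A)},\qquad O(\kappa_0^{-2})\ \text{in case (B)}.
\end{equation}
\emph{In case (B) the exceptional values of $\kappa$ therefore have finite total length, and even for them all growth rates are $O(\kappa^{-2})$.}

This may be unexpected, as an attractive trough has been found to hasten the snaking of a straight soliton~\cite{Ma}. On a ring, however, the spectrum is discrete. We will show that an instability requires a narrow resonance involving a mode bound to a well, and that such resonances are rare. Stabilisation by a discrete spectrum is familiar from finite lattices~\cite{Johansson}, and avoiding resonances by counting them has a precedent in elliptic problems~\cite{Malchiodi}.

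We need some spectral facts. The rescaled wells $-2\sech^2x$ and $-2\delta(x)$ have a bound state of energy $-1$, namely $\chi=2^{-1/2}\sech x$ and $\chi=e^{-|x|}$ respectively. Let $\chi_j$ be $\kappa^{1/2}\chi(x_j)\eta_j$, normalised. Let $P$ project onto the span of the $\chi_j$, and put $Q=1-P$. Then
\begin{equation}\label{quasi}
\|(K-\nu_j)\chi_j\|\lesssim1+\frac{m^2}\kappa,\qquad\nu_j=\frac{m^2}{r_j^2}-\kappa^2,
\end{equation}
and the same holds for $L_m$.

Since $L_0\sqrt r\phi=0$ and $\phi$ has $n$ nodes, Sturm's theorem shows that $L_0$ has exactly $n$ negative eigenvalues. (In case (B) apply it at $\kappa=0$; zero remains a simple eigenvalue for all $\kappa$, so no other eigenvalue crosses it.) By Eq.~\eqref{quasi} they all equal $-\kappa^2+O(1)$, and their spectral projector differs from $P$ by $O(\kappa^{-2})$. Consequently
\begin{equation}\label{forms}
QL_0Q\ge-O(\kappa^{-2}),\qquad L_0\ge-\tfrac12\partial_r^2-O(\kappa^2),
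\end{equation}
where the second bound uses $|y(r_j)|^2\le2\|y\|\|y'\|$ in case (B). By the min-max principle, the eigenvalues $\lambda_1<\lambda_2<\cdots$ of $K$ satisfy
\begin{gather}
\frac{m^2}{b^2}-O(1)\le\lambda_i+\kappa^2\le\frac{m^2}{a^2}+O(1)\quad(i\le n),\notag\\
\lambda_{n+1}\ge\frac{m^2}{b^2},\qquad\lambda_l\ge\frac{\pi^2l^2}{2(b-a)^2}-O(\kappa^2).\label{eig}
\end{gather}

Suppose now that $\omega=\alpha+i\gamma$ is not real. By the symmetries of Eq.~\eqref{bdg} we may take $\alpha\ge0$ and $\gamma>0$. Pairing the equations with $f$ and $g$ gives $\gamma\|f\|^2=\gamma\|g\|^2=\operatorname{Im}\langle f,Wg\rangle$. We can thus normalise $\|f\|=\|g\|=1$, and then
\begin{equation}\label{basic}
\gamma\le\|Wg\|,\qquad\|(K-\alpha)f\|+\|(K+\alpha)g\|\lesssim1 .
\end{equation}
With Eq.~\eqref{eig}, the bound on $g$ implies $\alpha+m^2\lesssim\kappa^2$.

First, we exclude the range in which both $\alpha$ and $m^2/a^2$ are at most $\kappa^2/4$. This range contains the usual snake modes. Here $L_m$ and $L_m+2W$ each have $n$ eigenvalues in $[-2\kappa^2,-\kappa^2/2]$ and are otherwise nonnegative. Because of this gap, their negative spectral projectors $\Pi$ and $\Pi'$ differ by $O(\kappa^{-2})$.

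The $(n+1)$th eigenvalue $\Lambda$ of $L_0+2W$ obeys $\Lambda\gtrsim1$. To see this, assume $\Lambda\le1$. The normalised eigenfunction $y$ then satisfies $-y''+Uy=O(1)y$, so $y$ and $y'$ are bounded on any fixed interval on which $U$ is bounded. In case (B) this covers every nodal interval. In case (A) the variation of constants used in Eq.~\eqref{AB} carries the bound on $y$ across the wells. Hence at least half of $\|y\|^2$ lies outside a small fixed neighbourhood of the rings and walls, where $W\gtrsim1$. Also, $\Pi'y=0$ (for $m=0$) gives $\langle y,L_0y\rangle\ge-O(\kappa^{-2})$. Thus $\Lambda=\langle y,(L_0+2W)y\rangle\gtrsim1$.

The functions $p=f+g$ and $q=f-g$ satisfy $L_mq=\omega p$ and $(L_m+2W)p=\omega q$. In particular $p\ne0$, and we rescale both so that $\|p\|=1$. From $(L_m^2-\omega^2)\Pi p=-2L_m\Pi Wp$ we get $\|\Pi p\|\lesssim\kappa^{-2}$, and so $\|\Pi'p\|\lesssim\kappa^{-2}$. Since $L_m\ge L_0$ and $p$ is orthogonal to the kernel of $L_m$,
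\[
1\lesssim\langle p,(L_m+2W)p\rangle=\omega^2\langle p,L_m^{-1}p\rangle .
\]
This forces $\omega^2$ to be real, so $\omega^2=-\gamma^2$. But $\gamma\lesssim1$ and $\langle p,L_m^{-1}p\rangle\ge-O(\kappa^{-6})$, so the right-hand side is at most $O(\kappa^{-6})$, a contradiction. Every unstable mode therefore has
\begin{equation}\label{range}
\kappa^2\lesssim\alpha+m^2\lesssim\kappa^2 .
\end{equation}

Second, we show that $g$ is confined to the wells. Let Eq.~\eqref{range} hold, allowing $\alpha\ge-O(1)$ for later use. For any $y$ in the domain of $K$, Eq.~\eqref{forms} gives
\[
\kappa^2\|Qy\|^2+\|(Qy)'\|^2\lesssim\langle Qy,(K+\alpha)Qy\rangle,
\]
while Eq.~\eqref{quasi} gives $\|QKP\|\lesssim\kappa$. Hence
\begin{equation}\label{loc}
\kappa^2\|Qy\|+\kappa\|(Qy)'\|\lesssim\|(K+\alpha)y\|+\kappa\|Py\| .
\end{equation}
Call a unit vector $y$ \emph{bound} if $\|(K+\alpha)y\|\lesssim1$, as is true of $g$. For such a vector, Eqs.~\eqref{quasi} and~\eqref{loc} give
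\begin{gather}
y=\sum_jc_j\chi_j+Qy,\qquad\kappa\|Qy\|+\|(Qy)'\|\lesssim1,\notag\\
|(\nu_j+\alpha)c_j|\lesssim\kappa .\label{bound}
\end{gather}

Third, we show that bound vectors couple weakly to the modes of energy $\alpha$. For each bound $y$ there is a $z$ with
\begin{equation}\label{weak}
\|z\|+\|(K-\alpha)z-Wy\|\lesssim\epsilon,
\end{equation}
provided in case (A) that $\alpha\gtrsim\kappa^2$.

In case (B) we can take $z=0$. The function $W$ is smooth, independent of $\kappa$, and vanishes quadratically at each $r_j$. Thus $\|PWy\|\lesssim\kappa^{-2}$, and $\|W'y'\|\lesssim1$ by Eq.~\eqref{bound}. It follows that $(K+\alpha)Wy=W(K+\alpha)y-2W'y'-W''y$ has bounded norm. Applying Eq.~\eqref{loc} to $Wy$ gives $\|Wy\|\lesssim\kappa^{-2}$. With Eq.~\eqref{basic}, this also proves the stated bound on the growth rates.

In case (A), the wells with $\nu_j>0$ have $c_j=O(\kappa^{-1})$ by Eq.~\eqref{bound}. They can be dropped, as can $Qy$. For a well with $\nu_j\le0$, put
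\[
k_0^2=1-\frac{\alpha-\nu_j}{\kappa^2},\qquad k=k_0+\ell,\qquad\ell=\kappa^{-1/3},
\]
with $k_0$ nonnegative or imaginary. Then $k=O(1)$, $\operatorname{Re}k\ge\ell$, $|k^2-1|\gtrsim1$ and $|k^2-k_0^2|\le3\ell|k|$. The Green function of $-\partial_x^2-2\sech^2x+k^2$ on the line is
\[
\frac{(k+\tanh x_>)(k-\tanh x_<)}{2k(k^2-1)}\,e^{-k|x-x'|},
\]
where $x_>$ and $x_<$ are the larger and the smaller of $x$ and $x'$. Apply it to $W\chi\eta_j$, which is $O(e^{-|x|})$ as a function of $x=x_j$. The result $Z$ obeys $|Z|+|Z_x|\lesssim|k|^{-1}e^{-\ell|x|}$, so $z_j=\kappa^{-3/2}Z(x_j)\eta_j$ has norm $O(\kappa^{-3/2})$.

Consider $(K-\alpha)z_j-W\chi_j$. The bounded part of the potential contributes $O(\|z_j\|)$, and the cutoff and the other wells contribute exponentially little. What remains comes from replacing $k_0$ by $k$ and $m^2/r^2$ by $m^2/r_j^2$. Its norm is at most of order
\[
\ell|k|\,\|Z\|+\kappa^{-1}\|xZ\|\lesssim\ell^{1/2}+\kappa^{-1}\ell^{-5/2}=2\kappa^{-1/6},
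\]
where the norms on the left are taken in $x$. Thus $z=\sum c_jz_j$ satisfies Eq.~\eqref{weak}.

Fourth, we deduce a resonance condition. By Eqs.~\eqref{eig}, \eqref{basic} and~\eqref{range}, $g$ lies within $O(\kappa^{-2})$ of the span of the lowest $n$ eigenfunctions of $K$. One of them, $y_i$, therefore has $|\langle y_i,g\rangle|\gtrsim1$, and
\begin{equation}\label{pair}
(\lambda_i+\omega)\langle y_i,g\rangle=-\langle Wy_i,f\rangle .
\end{equation}
Hence $\lambda_i+\omega=O(1)$, and $y_i$ is bound. Suppose that Eq.~\eqref{weak} is available. For $y=y_i$ it gives $\langle Wy_i,f\rangle=\langle z,(K-\alpha)f\rangle+O(\epsilon)=O(\epsilon)$, so $\lambda_i+\omega=O(\epsilon)$. For $y=g$ it gives $\|(K-\omega)(f+z)\|\lesssim\epsilon$ with $\|f+z\|\ge1/2$, so some $\lambda_l$ lies within $O(\epsilon)$ of $\omega$. Using Eq.~\eqref{eig} to bound $l$, we conclude that
\begin{equation}\label{res1}
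|\lambda_i+\lambda_l|\lesssim\epsilon,\qquad i\le n,\quad l\lesssim\kappa,\quad|m|\lesssim\kappa .
\end{equation}
This covers case (B). It also covers case (A) when $\alpha+\sup W\ge m^2/b^2$, since Eq.~\eqref{range} then gives $\alpha\gtrsim\kappa^2$. In the rest of case (A), the first of Eqs.~\eqref{bdg} yields an eigenvalue $\lambda_l$ within $\sup W$ of $\omega$. It lies below $m^2/b^2$, so
\begin{equation}\label{res2}
|\lambda_i+\lambda_l|\lesssim1,\qquad i,l\le n,\quad|m|\lesssim\kappa .
\end{equation}

Finally, we measure the set of $\kappa\in[\kappa_0,2\kappa_0]$ on which these resonances occur. In case (A) we replace $\phi$ and $\mu$ in $K$ by $\Theta u_0$ and $\mu_0$. By Eq.~\eqref{stat} this moves the eigenvalues by $O(\kappa^{-1})$, which preserves Eqs.~\eqref{eig}, \eqref{res1} and~\eqref{res2}. In both cases the eigenvalues are now simple and differentiable in $\kappa$.

Fix $m$, $i$ and $l$, ordered so that $i\le l$, and a tolerance $\Delta\lesssim1$. Wherever $\lambda_i+\lambda_l\le\Delta$, we have $\lambda_i\le\Delta/2$. By Eq.~\eqref{eig}, $\alpha=-\lambda_i$ then satisfies Eq.~\eqref{range}, and the eigenfunction has the form~\eqref{bound}. In case (A), $\partial_\kappa\Theta=O(\kappa^{-1})$ and
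\[
\partial_\kappa U=4\kappa\sum_j\sigma_j(x_j\tau_j-1),\qquad\int4\sigma(x\tau-1)\chi^2dx=-2 .
\]
In case (B), $\partial_\kappa U=-2\sum_j\delta(r-r_j)$, and the eigenfunction equals $c_j\kappa^{1/2}+O(\kappa^{-1/2})$ at $r_j$. In both cases the Hellmann-Feynman theorem gives $d\lambda_i/d\kappa=-2\kappa+O(1)$. Every eigenvalue obeys $d\lambda_l/d\kappa\le\kappa/2$, because $4\sigma(x\tau-1)\le8e^{-3}<1/2$ in case (A) and $\partial_\kappa U\le0$ in case (B). Therefore
\begin{equation}
\frac{d}{d\kappa}(\lambda_i+\lambda_l)\le-\kappa_0\quad\text{whenever}\quad\lambda_i+\lambda_l\le\Delta .
\end{equation}
The sum thus crosses $[-\Delta,\Delta]$ at most once, over a range of $\kappa$ no longer than $2\Delta/\kappa_0$. Equation~\eqref{res1} involves $O(\kappa_0^2)$ triples $(m,i,l)$ with $\Delta\lesssim\epsilon$, which exclude a total length $O(\epsilon\kappa_0)$. Equation~\eqref{res2}, needed only in case (A), involves $O(\kappa_0)$ triples and excludes a length $O(1)$. This proves Eq.~\eqref{main2}.

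The sign of the thin rings is essential. For repulsive rings, $U=+2\kappa\sum_j\delta(r-r_j)$, the operator $L_0$ still has $n$ negative eigenvalues. As $\kappa\to\infty$, the lowest eigenvalue of $L_0+2W$ tends to its value with Dirichlet conditions at the nodes. That value is positive, since $\sqrt r\phi$ is the zero-energy ground state of $L_0$ on each nodal interval. Hence, for every large $\kappa$,
\[
\omega^2_{\min}=\min_q\frac{\langle q,L_0q\rangle}{\langle q,(L_0+2W)^{-1}q\rangle}<0,
\]
and the state is unstable. This is consistent with the numerical observation that sharp, strong barriers stabilise RDSs poorly~\cite{Wang21}.

In summary, a comb of reflectionless wells creates any number of concentric RDSs at any repulsive nonlinearity, in any prescribed time, with infidelity $O(\kappa^{-2})$. For most large $\kappa$ the same wells leave the target state with no exponentially growing mode, and thin attractive rings do the same for every stationary multi-ring state of the bare trap. The results hold in the mean-field theory, for exactly circular wells of the stated shapes. They are asymptotic: the wells should be narrow compared with the healing length, and we have not determined how large $\kappa$ must be for a given trap. The nonlinear evolution is controlled over any fixed time by Eq.~\eqref{main1}, whereas Eq.~\eqref{main2} concerns the linearised spectrum. Nonlinear stability for all times remains open.

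\begin{thebibliography}{99}
\bibitem{Review} D. J. Frantzeskakis, J. Phys. A \textbf{43}, 213001 (2010).
\bibitem{Kivshar} Y. S. Kivshar and X. Yang, Phys. Rev. E \textbf{50}, R40 (1994).
\bibitem{Theocharis} G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and Y. S. Kivshar, Phys. Rev. Lett. \textbf{90}, 120403 (2003).
\bibitem{Burger} S. Burger \emph{et al.}, Phys. Rev. Lett. \textbf{83}, 5198 (1999).
\bibitem{Carr01} L. D. Carr, J. Brand, S. Burger, and A. Sanpera, arXiv:cond-mat/0011397.
\bibitem{Fritsch} A. R. Fritsch \emph{et al.}, arXiv:2004.04200.
\bibitem{TKS} L. A. Toikka, O. K\"arki, and K.-A. Suominen, J. Phys. B \textbf{47}, 021002 (2014); arXiv:1309.0732.
\bibitem{Tamura} H. Tamura, C.-A. Chen, and C.-L. Hung, Phys. Rev. X \textbf{13}, 031029 (2023); arXiv:2211.08575.
\bibitem{TS14} L. A. Toikka and K.-A. Suominen, arXiv:1401.2750.
\bibitem{Wang15} W. Wang, P. G. Kevrekidis, R. Carretero-Gonz\'alez, D. J. Frantzeskakis, T. J. Kaper, and M. Ma, Phys. Rev. A \textbf{92}, 033611 (2015); arXiv:1506.05510.
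\bibitem{Wang21} W. Wang \emph{et al.}, arXiv:2105.08032.
\bibitem{Garaot} S. Mart\'inez-Garaot, M. Palmero, J. G. Muga, and D. Gu\'ery-Odelin, arXiv:1609.01887.
\bibitem{Nersesyan} V. Nersesyan, arXiv:2611.29575.
\bibitem{CarrClark} L. D. Carr and C. W. Clark, Phys. Rev. A \textbf{74}, 043613 (2006).
\bibitem{Karkuszewski} Z. P. Karkuszewski, K. Sacha, and J. Zakrzewski, arXiv:quant-ph/0101045; B. Damski, Z. P. Karkuszewski, K. Sacha, and J. Zakrzewski, arXiv:quant-ph/0107020.
\bibitem{Hans} I. Hans, J. Stockhofe, and P. Schmelcher, Phys. Rev. A \textbf{92}, 013627 (2015); arXiv:1505.08089.
\bibitem{PT} G. P\"oschl and E. Teller, Z. Phys. \textbf{83}, 143 (1933).
\bibitem{Golovaty} Yu. D. Golovaty and R. O. Hryniv, J. Phys. A \textbf{43}, 155204 (2010).
\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Anal. \textbf{4}, 677 (1980).
\bibitem{FF} S. Masuda and K. Nakamura, Proc. R. Soc. A \textbf{466}, 1135 (2010); E. Torrontegui, S. Mart\'inez-Garaot, A. Ruschhaupt, and J. G. Muga, arXiv:1204.3594.
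\bibitem{Ma} M. Ma \emph{et al.}, arXiv:1004.3060.
\bibitem{Johansson} M. Johansson and Y. S. Kivshar, Phys. Rev. Lett. \textbf{82}, 85 (1999).
\bibitem{Malchiodi} A. Malchiodi and M. Montenegro, Duke Math. J. \textbf{124}, 105 (2004).
\end{thebibliography}
\end{document}
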